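\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caW}{\mathcal{W}}
\DeclareMathOperator{\cro}{cr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[KLV polynomials of $(1,2,1,2)$-avoiding clans]
{An elementary proof of the tree formula for KLV polynomials of
$(1,2,1,2)$-avoiding clans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woo and Wyser expressed the Kazhdan--Lusztig--Vogan polynomials of a
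$(1,2,1,2)$-avoiding $GL(p,\C)\times GL(r,\C)$-orbit closure on
$GL(p+r,\C)/B$ as generating functions for labellings of two trees.
We derive their formula directly from the action of the Hecke algebra on
clans. The argument is a short induction, resting on one recursion for
labelled trees and a projection formula. It uses no intersection
cohomology and no Richardson varieties, and it does not assume the
Lascoux--Sch\"utzenberger theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=GL(n,\C)$, let $B$ be a Borel subgroup, and let
$K=GL(p,\C)\times GL(r,\C)$, where $p+r=n$. The finitely many $K$-orbits
on $G/B$ are indexed by signed partial matchings called clans
\cite{MO,Y}. To two clans $\tau$ and $\gamma$, Lusztig and Vogan
\cite{LV,V} attach a polynomial $P_{\tau,\gamma}(q)$, the
Kazhdan--Lusztig--Vogan (KLV) polynomial. Like the ordinary
Kazhdan--Lusztig (KL) polynomials, these are defined by a self-duality
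condition and a degree bound, and closed formulas for them are scarce.

For KL polynomials of Schubert varieties in Grassmannians, Lascoux and
Sch\"utzenberger \cite{LS} found a formula in terms of labelled trees.
Woo and Wyser \cite[Section 4]{WW} showed that if $\gamma$ avoids the
pattern $(1,2,1,2)$, then $P_{\tau,\gamma}(q)$ is a product of two such
tree polynomials. Theirs is the only earlier proof we know of. It
combines the following results:
\begin{itemize}
\item the interpretation of both KL and KLV polynomials by local
intersection cohomology \cite{KL80,LV};
\item Wyser's identification of the orbit closure of $\gamma$ with a
Richardson variety \cite{Wy}, together with the location of a point of
each orbit in a Schubert cell and in an opposite Schubert cell;
\item the local product theorem for Richardson varieties of Knutson, Woo
and Yong \cite{KWY}, and the K\"unneth formula for intersection
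cohomology;
\item the Lascoux--Sch\"utzenberger theorem itself.
\end{itemize}

In this paper we prove the full formula (Theorem~\ref{thm:main}) using
none of these. All we take from the literature is the definition of
$P_{\tau,\gamma}$, recalled in Section~\ref{sec:prelim}. A clan determines
two binary words. We multiply the tree polynomials of two
\emph{arbitrary} words, whether or not they come from a clan, and regard
the product as an element of the Hecke module of clans. A simple
reflection that leaves one factor invariant acts on the product through
the other factor. This shortens the words one at a time, until the
product is either zero or the basis element of a closed orbit.
Self-duality follows, and the degree bound is checked on each factor.

The facts about a single word in Section~\ref{sec:trees} are known in
substance, and we prove them in full. Lemma~\ref{lem:rec} is the recursion
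of \cite[Lemme 6.6]{LS}; see also \cite[Lemma 5.2]{BS}. The operators in
Proposition~\ref{prop:raise} are the caps and cups of the Temperley--Lieb
calculus, whose relation to Grassmannian KL polynomials is developed in
\cite{FK,FKK,SZ}. Our induction is in the spirit of the weak order on
Borel orbits in a product of two Grassmannians \cite{S,AP}; see
Remark~\ref{rmk:geometry}. What we believe to be new is the argument of
Section~\ref{sec:formula}, which establishes the factorization inside the
Hecke module.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We put $v=q^{-1/2}$ and $A=\Z[v,v^{-1}]$. The involution
$\overline v=v^{-1}$ of $A$ fixes the subring $A_0=\Z[v+v^{-1}]$.

Let $\caW_{n,k}$ be the set of words $x=x_1\cdots x_n$ in $0$ and $1$ with
$k$ ones. Set
\[
h_j(x)=x_1+\dots+x_j,\qquad
\ell(x)=\#\{a<b : x_a=0,\ x_b=1\}=\sum_a a\,x_a-\binom{k+1}{2}.
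\]
Write $x\le w$ if $h_j(x)\ge h_j(w)$ for all $0\le j\le n$. Since
$\ell(x)+\sum_j h_j(x)$ is constant on $\caW_{n,k}$, the relation $x<w$
implies $\ell(x)<\ell(w)$. The greatest word is $\omega=0^{n-k}1^k$. It is
the only word in which no $1$ is immediately followed by a $0$.

When an index $1\le i<n$ is understood and $z\in\caW_{n-2,k-1}$, we write
$z^{10}$ and $z^{01}$ for the words obtained from $z$ by inserting $10$
and $01$ in positions $i,i+1$. Counting the new pairs gives
\begin{equation}\label{eq:insert}
\ell(z^{10})=\ell(z)+i+k-2-2h_{i-1}(z),\qquad
\ell(z^{01})=\ell(z^{10})+1.
\end{equation}

\subsection{Clans and their words}
A \textbf{$(p,r)$-clan} $\tau$ consists of disjoint \textbf{arcs} $(a,b)$,
$1\le a<b\le n$, and a sign on every remaining position, such that the
number of $+$ signs minus the number of $-$ signs is $p-r$. We call $a$
the \textbf{opener} and $b$ the \textbf{closer} of the arc. In string
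notation, the two ends of an arc carry the same natural number. Let
$\tau^*$ be the involution of $\{1,\dots,n\}$ that exchanges the ends of
each arc and fixes the signs.

Let $\cro(\tau)$ be the number of pairs of arcs $(a,b),(a',b')$ with
$a<a'<b<b'$. Thus $\tau$ \textbf{avoids $(1,2,1,2)$} exactly when
$\cro(\tau)=0$. The \textbf{length} of $\tau$, which is the dimension of
its orbit minus that of a closed orbit, is \cite{Y}
\[
\ell(\tau)=\sum_{\text{arcs }(a,b)}(b-a)-\cro(\tau)\ \ge 0 .
\]

Define $x_\tau\in\caW_{n,p}$ and $y_\tau\in\caW_{n,r}$ letter by letter:
\[
\begin{array}{c|cccc}
\tau & + & - & \text{opener} & \text{closer}\\ \hline
x_\tau & 1&0&0&1\\
y_\tau & 0&1&0&1
\end{array}
\]
The two words record the signs, openers and closers. They therefore
determine a $(1,2,1,2)$-avoiding clan, in which each closer must be joined
to the last opener still available. The letters of $x_\tau$ and $y_\tau$
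sum to $1$ at a sign, to $0$ at an opener, and to $2$ at a closer. As
$\binom{n+1}2-\binom{p+1}2-\binom{r+1}2=pr$, we get
\begin{equation}\label{eq:length}
\ell(x_\tau)+\ell(y_\tau)=pr+\sum_{\text{arcs }(a,b)}(b-a)
=pr+\ell(\tau)+\cro(\tau).
\end{equation}

\subsection{KLV polynomials}\label{ssec:klv}
Let $\caM$ be the free $A$-module with basis $\bT_\tau$ indexed by the
$(p,r)$-clans. The generators $T_1,\dots,T_{n-1}$ of the Hecke algebra act
on $\caM$ by the rules of \cite[Lemma 3.5]{LV}, written out for clans in
\cite[Section 2.3]{WW}. For fixed $i$, the clans fall into
\textbf{blocks} of three kinds.
\begin{enumerate}
\item[(a)] A single clan $\tau$ with equal signs at $i,i+1$. Here
$T_i\bT_\tau=q\bT_\tau$.
\item[(b)] Three clans $\tau,\tau',\tau''$ that have, respectively,
$(+,-)$, $(-,+)$ and an arc at $i,i+1$, and agree elsewhere. Here
\begin{gather*}
T_i\bT_\tau=\bT_{\tau'}+\bT_{\tau''},\qquad
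T_i\bT_{\tau'}=\bT_{\tau}+\bT_{\tau''},\\
T_i\bT_{\tau''}=(q-1)(\bT_\tau+\bT_{\tau'})+(q-2)\bT_{\tau''}.
\end{gather*}
\item[(c)] Two of the remaining clans $\tau,\tau'$ that differ by
exchanging the entries at $i,i+1$, named so that $\tau^*(i)<\tau^*(i+1)$.
Here
\[
T_i\bT_\tau=\bT_{\tau'},\qquad
T_i\bT_{\tau'}=q\bT_\tau+(q-1)\bT_{\tau'}.
\]
\end{enumerate}
Equivalently, with $C'_i=v(T_i+1)$,
\begin{equation}\label{eq:block}
C'_i\bT_\tau=v\,d_\tau\sum_{\sigma\text{ in the block of }\tau}\bT_\sigma ,
\end{equation}
where the \textbf{weights} $d_\tau$ are $q+1$ in (a), $1,1,q-1$ in (b), and
$1,q$ in (c).

Put $m_\tau=v^{\ell(\tau)}\bT_\tau$. By \cite[Section 1]{LV}, $\caM$ has an
additive \textbf{bar involution} that satisfies
$\overline{am}=\overline a\,\overline m$ for $a\in A$, commutes with every
$C'_i$, and is triangular:
\begin{equation}\label{eq:tri}
\overline{m_\tau}\in m_\tau+\sum_{\ell(\sigma)<\ell(\tau)}A\,m_\sigma .
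\end{equation}
The KLV polynomials are defined by requiring that
\[
\bC'_\gamma=v^{\ell(\gamma)}\sum_\tau P_{\tau,\gamma}(q)\,\bT_\tau
\]
be bar-invariant, that $P_{\gamma,\gamma}=1$, and that
$\deg P_{\tau,\gamma}\le\frac12(\ell(\gamma)-\ell(\tau)-1)$ for
$\tau\neq\gamma$. In particular,
\begin{equation}\label{eq:char}
\bC'_\gamma\text{ is the only bar-invariant element of }
m_\gamma+\sum_\tau v\Z[v]\,m_\tau .
\end{equation}
Indeed, if two such elements differed, then by \eqref{eq:tri} the
coefficient of a longest $m_\tau$ in their difference would be a nonzero
bar-invariant element of $v\Z[v]$, which is impossible.

\section{Labelled Trees}\label{sec:trees}

\subsection{Tree polynomials}
Given $w\in\caW_{n,k}$, read each $1$ as a left parenthesis and each $0$
as a right parenthesis. The pairs of positions $(a,b)$ that are matched in
the usual way are the \textbf{cups} of $w$. Under nesting, the cups form
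the edges of a rooted tree, and the leaf edges are the cups $(j,j+1)$,
where $w_jw_{j+1}=10$.

\begin{definition}
A \textbf{labelling} $t$ of $w$ assigns a nonnegative integer to each cup,
so that the label of a cup is at least that of any cup enclosing it. For
$x\in\caW_{n,k}$, define the \textbf{capacities} $c_j=h_j(x)-h_j(w)$. The
labelling is \textbf{$x$-admissible} if every cup of the form $(j,j+1)$
has label at most $c_j$. With $|t|$ the sum of the labels, set
\[
L_w(x)=\sum_{t\ x\text{-admissible}}q^{|t|},\qquad
H_w(x)=v^{\ell(w)-\ell(x)}L_w(x).
\]
\end{definition}

For $0\le j\le n$, let $t_j$ be the label of the innermost cup $(a,b)$
with $a\le j<b$, or $0$ if there is no such cup.

\begin{lemma}\label{lem:support}
A labelling $t$ is $x$-admissible if and only if $t_j\le c_j$ for all
$0\le j\le n$. Hence $H_w(x)=0$ unless $x\le w$, and $H_w(w)=1$.
\end{lemma}

\begin{proof}
If $w_{j+1}=1$, then $c_{j+1}\le c_j$ and $t_{j+1}\ge t_j$. If $w_j=0$,
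then $c_{j-1}\le c_j$ and $t_{j-1}\ge t_j$. So $c_j-t_j$ weakly decreases
when $j$ moves right across a $1$ or left across a $0$. From any starting
point, such moves lead to $j\in\{0,n\}$, where $c_j=t_j=0$, or to an index
with $w_jw_{j+1}=10$, where admissibility says $t_j\le c_j$. The converse
is immediate.
\end{proof}

Let $\caF_{n,k}$ be the module of functions $\caW_{n,k}\to A$ (zero if
$\caW_{n,k}$ is empty). By Lemma~\ref{lem:support}, the $H_w$ form a
unitriangular basis of it, and $H_w(\omega)=\delta_{w,\omega}$.

\subsection{A recursion and its consequences}
For $1\le i<n$, define $\partial_i:\caF_{n,k}\to\caF_{n-2,k-1}$ by
\[
\partial_if(z)=f(z^{10})-vf(z^{01}).
\]

\begin{lemma}\label{lem:rec}
If $w=u^{10}$, then $\partial_iH_w=H_u$. If $w_iw_{i+1}\ne10$, then
$\partial_iH_w=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:insert},
\[
\partial_iH_w(z)=v^{\ell(w)-\ell(z^{10})}
\bigl(L_w(z^{10})-L_w(z^{01})\bigr).
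\]
Passing from $z^{10}$ to $z^{01}$ lowers $c_i$ by one and changes no other
capacity. So the difference is zero unless $(i,i+1)$ is a cup of $w$.

Suppose $w=u^{10}$, and put $c=h_{i-1}(z)-h_{i-1}(u)$. The capacities of
$z^{10}$ relative to $w$ are those of $z$ relative to $u$, with $c$
repeated at $i-1,i,i+1$. The difference enumerates the $z^{10}$-admissible
labellings that give the cup $(i,i+1)$ the label $c$. By
Lemma~\ref{lem:support}, deleting this cup is a bijection onto the
$z$-admissible labellings of $u$: the condition $t_{i-1}\le c$ is exactly
what allows the cup to be put back with label $c$. The difference is
therefore $q^cL_u(z)=v^{-2c}L_u(z)$. Finally, \eqref{eq:insert} gives
$\ell(w)-\ell(z^{10})=\ell(u)-\ell(z)+2c$.
\end{proof}

\begin{lemma}\label{lem:degree}
For all $x$ and $w$, we have $H_w(x)\in\delta_{x,w}+v\Z[v]$.
\end{lemma}

\begin{proof}
Use induction on $n$ and, for fixed $n$, descending induction on
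$\ell(x)$. The case $x=\omega$ was noted above. Otherwise $x=z^{10}$ for
some $i$, and $H_w(x)=vH_w(z^{01})+\partial_iH_w(z)$. By induction the
first term lies in $v\Z[v]$. By Lemma~\ref{lem:rec} and induction, the
second lies in $\delta_{x,w}+v\Z[v]$.
\end{proof}

Define an operator $\theta_i$ on $\caF_{n,k}$ by
\begin{align*}
\theta_if(z^{10})&=vf(z^{10})+f(z^{01}),\\
\theta_if(z^{01})&=f(z^{10})+v^{-1}f(z^{01}),\\
\theta_if(x)&=(v+v^{-1})f(x)\qquad\text{if }x_i=x_{i+1}.
\end{align*}

\begin{proposition}\label{prop:raise}
Let $u=z^{01}$ and $u'=z^{10}$. Then there are $\mu_x\in A_0$ such that
\[
\theta_iH_{u'}=H_u+\sum_{\ell(x)<\ell(u)}\mu_xH_x .
\]
\end{proposition}

\begin{proof}
Among words of length at least $\ell(u')$, the function $H_{u'}$ is
nonzero only at $u'$. Hence, among words of length at least
$\ell(u)=\ell(u')+1$, the function $\theta_iH_{u'}$ is nonzero only at
$u$, where it equals $1$. Unitriangularity gives the stated expansion with
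$\mu_x\in A$. It remains to show that $\theta_i$ preserves the $A_0$-span
$\caN_{n,k}$ of the $H_w$.

If $f=\sum_w a_wH_w$, then $a_\omega=f(\omega)$. By Lemma~\ref{lem:rec},
the coefficients of $\partial_jf$ are the $a_w$ with $w_jw_{j+1}=10$, and
every $w\ne\omega$ occurs for some $j$. Thus
\begin{equation}\label{eq:test}
f\in\caN_{n,k}\iff f(\omega)\in A_0\ \text{ and }\
\partial_jf\in\caN_{n-2,k-1}\text{ for all }j.
\end{equation}
Define $\iota_i:\caF_{n-2,k-1}\to\caF_{n,k}$ by
\[
\iota_ig(z^{10})=v^{-1}g(z),\qquad \iota_ig(z^{01})=-g(z),\qquad
\iota_ig(x)=0\ \text{ if }x_i=x_{i+1}.
\]
Then $\theta_i=(v+v^{-1})-\iota_i\partial_i$, so it suffices to prove
$\iota_i\caN_{n-2,k-1}\subseteq\caN_{n,k}$. We have
\[
\partial_j\iota_i=
\begin{cases}
v+v^{-1}& j=i,\\
-1& j=i\pm1,\\
\iota_i\partial_{j-2}& j\ge i+2,\\
\iota_{i-2}\partial_j& j\le i-2.
\end{cases}
\]
Only the second case needs comment. Showing just the letters involved,
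\[
\partial_{i+1}\iota_ig(a)=\iota_ig(a10)-v\,\iota_ig(a01),\qquad
\partial_{i-1}\iota_ig(a)=\iota_ig(10a)-v\,\iota_ig(01a).
\]
For either letter $a$, one term on each right side is $0$ and the other
contributes $-g(a)$.

Now let $g\in\caN_{n-2,k-1}$. By these relations and induction on $n$,
every $\partial_j\iota_ig$ lies in $\caN_{n-2,k-1}$. Also
$\iota_ig(\omega)$ is either $0$ or $-g(0^{n-k-1}1^{k-1})$, so it lies in
$A_0$. By \eqref{eq:test}, $\iota_ig\in\caN_{n,k}$.
\end{proof}

\section{The Formula for KLV Polynomials}\label{sec:formula}

The plan is to form an element of $\caM$ from each pair of tree
polynomials, to prove that it is bar-invariant, and then to apply
\eqref{eq:char}.

\subsection{A projection formula}
For $f\in\caF_{n,p}$ and $g\in\caF_{n,r}$, define
\begin{equation}\label{eq:pi}
\Pi(f,g)=\sum_\tau v^{\cro(\tau)}f(x_\tau)\,g(y_\tau)\,m_\tau\in\caM .
\end{equation}
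Writing $\hat f(x)=v^{\ell(x)}f(x)$, we can use \eqref{eq:length} to
restate this as
\begin{equation}\label{eq:pihat}
\Pi(f,g)=v^{-pr}\sum_\tau \hat f(x_\tau)\,\hat g(y_\tau)\,\bT_\tau .
\end{equation}

\begin{lemma}\label{lem:proj}
If $\partial_ig=0$, then $C'_i\,\Pi(f,g)=\Pi(\theta_if,g)$. If
$\partial_if=0$, then $C'_i\,\Pi(f,g)=\Pi(f,\theta_ig)$.
\end{lemma}

\begin{proof}
Exchanging $+$ and $-$ exchanges the two statements, so we prove the
first. As $\tau$ ranges over a block, each of $x_\tau$ and $y_\tau$ changes
at most by a swap of the letters $i,i+1$. The hypothesis says that
$\hat g$ is invariant under this swap, so $\hat g(y_\tau)$ is constant on
blocks. By \eqref{eq:block} and \eqref{eq:pihat}, we must show for every
clan $\sigma$ that
\begin{equation}\label{eq:sum}
\sum_{\tau\text{ in the block of }\sigma}d_\tau\hat f(x_\tau)
=v^{\ell(x_\sigma)-1}\,\theta_if(x_\sigma).
\end{equation}

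The weights in every block add up to $1+q$. So if the letters $i,i+1$ of
$x_\sigma$ are equal, both sides are $(1+q)\hat f(x_\sigma)$.

Otherwise $x_\sigma$ is $z^{10}$ or $z^{01}$, and in both cases the right
side is $\hat f(z^{10})+q\hat f(z^{01})$. It suffices to see that exactly
one clan $\tau$ in the block has $x_\tau=z^{10}$, and that its weight is
$1$. In a block of kind (b), this is the clan with $(+,-)$. In a block of
kind (c), exactly one of the two clans has $x_\tau=z^{10}$. It has a $+$ or
a closer at $i$, and a $-$ or an opener at $i+1$. Hence
$\tau^*(i)\le i<i+1\le\tau^*(i+1)$, and $d_\tau=1$.
\end{proof}

\begin{proposition}\label{prop:bar}
For all $u\in\caW_{n,p}$ and $w\in\caW_{n,r}$, the element
$E_{u,w}=\Pi(H_u,H_w)$ is bar-invariant.
\end{proposition}

\begin{proof}
We use induction on $\ell(u)+\ell(w)$. Put $e_j=u_j+w_j$.

Suppose first that $e_i<e_{i+1}$ for some $i$. Then one of the two words
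has $01$ at $i,i+1$, and the other does not have $10$ there. By symmetry,
say $u=z^{01}$, and put $u'=z^{10}$. Lemma~\ref{lem:rec} gives
$\partial_iH_w=0$, so Lemma~\ref{lem:proj} and
Proposition~\ref{prop:raise} give
\[
E_{u,w}=C'_iE_{u',w}-\sum_{\ell(x)<\ell(u)}\mu_xE_{x,w},
\qquad \mu_x\in A_0 .
\]
The right side is bar-invariant by induction.

Suppose instead that $e_1\ge\dots\ge e_n$. We may assume $E_{u,w}\ne0$.
Let $m_\tau$ occur in it, so that $x_\tau\le u$ and $y_\tau\le w$ by
Lemma~\ref{lem:support}. The first position of $\tau$ is not a closer, so
$e_1\le h_1(x_\tau)+h_1(y_\tau)\le1$. Since $\sum_je_j=n$, every $e_j$
equals $1$. Thus $(u,w)=(x_\rho,y_\rho)$ for a clan $\rho$ consisting only
of signs. By \eqref{eq:length},
\[
pr\le\ell(x_\tau)+\ell(y_\tau)\le\ell(u)+\ell(w)=pr,
\]
which forces $x_\tau=u$ and $y_\tau=w$, that is, $\tau=\rho$. Hence
$E_{u,w}=m_\rho$. This is bar-invariant by \eqref{eq:tri}, because
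$\ell(\rho)=0$.
\end{proof}

\subsection{Statement and proof of the theorem}

\begin{theorem}[Woo--Wyser \cite{WW}]\label{thm:main}
Let $\gamma$ be a $(p,r)$-clan avoiding $(1,2,1,2)$. For every
$(p,r)$-clan $\tau$,
\[
P_{\tau,\gamma}(q)=L_{x_\gamma}(x_\tau)\,L_{y_\gamma}(y_\tau)
=\sum_{(t,t')}q^{|t|+|t'|},
\]
where $t$ runs over the $x_\tau$-admissible labellings of $x_\gamma$ and
$t'$ over the $y_\tau$-admissible labellings of $y_\gamma$.
\end{theorem}

\begin{proof}
The element $E=E_{x_\gamma,y_\gamma}$ is bar-invariant by
Proposition~\ref{prop:bar}. By \eqref{eq:pi}, the coefficient of $m_\tau$
in $E$ is
\[
v^{\cro(\tau)}H_{x_\gamma}(x_\tau)\,H_{y_\gamma}(y_\tau).
\]
This is $1$ for $\tau=\gamma$. By Lemma~\ref{lem:degree}, it lies in
$v\Z[v]$ unless $\cro(\tau)=0$, $x_\tau=x_\gamma$ and $y_\tau=y_\gamma$,
and these conditions force $\tau=\gamma$. So $E=\bC'_\gamma$ by
\eqref{eq:char}. On the other hand, \eqref{eq:length} gives
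$\ell(x_\gamma)+\ell(y_\gamma)-pr=\ell(\gamma)$, so \eqref{eq:pihat} reads
\[
E=v^{\ell(\gamma)}\sum_\tau
L_{x_\gamma}(x_\tau)\,L_{y_\gamma}(y_\tau)\,\bT_\tau .\qedhere
\]
\end{proof}

The theorem is stated in \cite{WW} for $\tau\le\gamma$, in terms of two
lattice paths attached to each clan. The ones of $x_\gamma$ are the up
steps of the bottom path, and the ones of $y_\gamma$ are the right steps
of the top path. The two trees of \cite{WW} are then the trees of cups of
$x_\gamma$ and of $y_\gamma$. The distance from a corner reached after $j$
steps to the corresponding path of $\tau$ is our $c_j$. So the pairs
$(t,t')$ form exactly the set called $\mathcal T_{\tau,\gamma}$ there.

\begin{example}
Let $\gamma=(1,2,+,+,-,-,+,2,1)$ and $\tau=(+,+,+,-,-,-,+,+,-)$. Then
\[
\begin{array}{ll}
x_\gamma=001100111,\qquad & y_\gamma=000011011,\\
x_\tau=111000110, & y_\tau=000111001.
\end{array}
\]
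The word $x_\gamma$ has the nested cups $(3,6)$ and $(4,5)$, with $c_4=1$.
Their admissible pairs of labels are $(0,0)$, $(0,1)$ and $(1,1)$. The word
$y_\gamma$ has the single cup $(6,7)$, with $c_6=1$. Therefore
\[
P_{\tau,\gamma}(q)=(1+q+q^2)(1+q).
\]
\end{example}

\begin{remark}\label{rmk:geometry}
The map $\Pi$ has a geometric meaning, which the proof does not use. Let
$\C^n=V_+\oplus V_-$ be the decomposition preserved by $K$. The map
$g\mapsto(g^{-1}V_+,g^{-1}V_-)$ is a principal $K$-bundle from $G$ onto the
open set $\Omega\subseteq Gr(p,n)\times Gr(r,n)$ of complementary pairs;
compare \cite{S,AP}. The $K$-orbit of $\tau$ corresponds to a $B$-orbit in
$\Omega$ of dimension $pr+\ell(\tau)$. By the description of the orbits in
\cite{Y}, this $B$-orbit lies in the product of the Schubert cells indexed
by $x_\tau$ and $y_\tau$, and by \eqref{eq:length} its codimension there is
$\cro(\tau)$. Up to normalization, $\Pi$ is restriction of functions to
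$\Omega$.

When $\cro(\gamma)=0$, the $B$-orbit is dense in its product of cells. So
the $K$-orbit closure of $\gamma$ is smoothly equivalent to an open subset
of a product of two Grassmannian Schubert varieties. This also gives,
without Richardson varieties, the reduction to Grassmannians on which the
smoothness, lci and Gorenstein criteria of \cite[Section 3]{WW} are based.
\end{remark}

\end{document}
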